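\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lev}{\operatorname{Lev}}

\begin{document}
\title[Semiglobal results for $\overline\partial$ without desingularization]{Semiglobal results for $\overline\partial$ on complex spaces with arbitrary singularities, without desingularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of the theorem of \O vrelid and Vassiliadou on the $L^2$-solvability of $\dbar$ for $(p,q)$ forms that vanish to high order along the singularities of a complex space. A fixed power of the Jacobian ideal, used as a weight, compensates for the curvature of the regular part. The weighted $L^2$ Dolbeault complex is then a fine resolution of a coherent sheaf on the singular space itself, and the theorem follows. The proof uses neither resolution of singularities nor direct images.
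\end{abstract}

\maketitle

\section{Introduction}

\noindent Forn\ae ss, \O vrelid and Vassiliadou showed in \cite{FOV} that, on a relatively compact Stein domain in a Stein space, a $\dbar$-closed form that vanishes to sufficiently high order on the singular set has a primitive that vanishes to a prescribed order. \O vrelid and Vassiliadou \cite{OV} replaced the Stein hypotheses by a cohomological one. Both proofs take place on a desingularization, and the authors of \cite{FOV} remark that they had not found a proof by transcendental $L^2$ methods. This paper gives such a proof, in the generality of \cite{OV}.

\medskip
\noindent Throughout, $X$ is a reduced complex space of pure dimension $n$, countable at infinity, and $A\supset\Sing X$ is a nowhere dense closed analytic subset. Norms $|\cdot|$ and the volume element $dV$ come from a Hermitian metric on $\Reg X$ which, near each point of $X$, is comparable to the Euclidean metric of a local embedding. The function $d_A\ge 0$ is continuous, has zero set $A$, and near each point of $A$ is comparable to the Euclidean distance to $A$ in a local embedding. Fix $p$ with $0\le p\le n$. For $\Omega\subset X$ open, put
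$$
\mathcal{H}^{s,\mathrm{loc}}_N(\Omega):=\Big\{f\in L^{2,\mathrm{loc}}_{p,s}(\Omega\setminus A):\ \int_{V\setminus A}|f|^2d_A^{-N}\,dV<\infty\ \text{ for all open } V\Subset\Omega\Big\}.
$$
The operator $\dbar$ is always taken in the sense of distributions on the complement of $A$. We prove the following.

\begin{theorem}[Theorem 1.1 in \cite{OV}]
Let $1\le q\le n$, and let $\Omega\Subset X$ be an open set with $H^q(\Omega,\mathcal{S})=0$ for every coherent $\cO_X$-module $\mathcal{S}$. To each integer $N_0\ge0$ there corresponds an integer $N>N_0$ such that every $\dbar$-closed $f\in\mathcal{H}^{q,\mathrm{loc}}_N(\Omega)$ equals $\dbar u$ on $\Omega\setminus A$ for some $u\in\mathcal{H}^{q-1,\mathrm{loc}}_{N_0}(\Omega)$.
\end{theorem}

\noindent The proof also shows that one can take $N=aN_0+b$, with $a,b$ independent of $N_0$ and $q$.

\medskip
\noindent The idea is that with a suitable weight there is no loss of vanishing order at all. Let $|g|^2$ and $\Delta$ be the sums of the squared moduli of local generators of the ideal of $A$ and of the Jacobian ideal of $X$, respectively (see section 2.2). Set
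\begin{equation}\label{eq:w}
w:=\Delta^{-m}\,|g|^{-N_0},\qquad m:=\binom np\binom{n-1}{p}.
\end{equation}
For $V\subset X$ open, let $\cL^s(V)$ consist of the $(p,s)$ forms $f$ on $V\setminus A$ such that $f$ and $\dbar f$ are square integrable against $w\,dV$ near every point of $V$. Let $\cF$ be the kernel of $\dbar:\cL^0\to\cL^1$. Theorem 1.1 is a direct consequence of the next statement.

\begin{theorem}
For every $N_0\ge0$, the sheaf $\cF$ is a coherent $\cO_X$-module, and
$$
0\to\cF\to\cL^0\overset{\dbar}\to\cL^1\overset{\dbar}\to\cdots\overset{\dbar}\to\cL^n\to0
$$
is a fine resolution of it.
\end{theorem}

\noindent Several earlier results are close to this one. For $p=0$ and subvarieties of a pseudoconvex domain, Andersson and Samuelsson \cite{AS} gave another proof of the theorem of \cite{FOV}, using Koppelman formulas built from residue currents. For $p=n$ and $N_0=0$, Theorem 1.2 is the $L^2$ resolution of the Grauert--Riemenschneider sheaf; see Pardon--Stern \cite{PS} and Ruppenthal \cite{R}. For $p=0$, the weight $\Delta^{-1}$ is the one underlying the multiplier ideals of Li \cite{Li}, which are the analytic form of the Mather--Jacobian multiplier ideals. The closest work in method is that of Shentu and Zhao \cite[Proposition 2.9, Theorem 2.11]{SZ}, who construct $L^2$ resolutions for $(n,s)$ forms with values in a Nakano semipositive bundle. Our use of Demailly's estimate is the same as theirs, but they prove coherence by desingularization and Grauert's direct image theorem. We add two observations: the Jacobian weight supplies the required positivity for every $p$ (Lemma 2.3), and coherence can be deduced from solvability on the singular space itself (Lemma 2.4).

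\medskip
\noindent Section 2 lists the classical facts that we use and proves three short lemmata. Theorems 1.2 and 1.1 are proved in section 3.

\section{Preliminaries}

\noindent The proof in \cite{FOV,OV} has four steps. One desingularizes $(X,A)$, and one compares forms with their pull-backs. Next one shows that the inclusion of a high power of the exceptional ideal in a lower one induces zero on higher direct images; this uses Grauert's direct image theorem, Siu's vanishing theorem in top degree and a descending induction. Finally one chases through a \v Cech--Dolbeault double complex, losing vanishing order at each stage. None of these steps is needed below.

\medskip
\noindent{\bf Notation:} We write $\alpha\lesssim\beta$ if every point under consideration, {\it including the points of $A$}, has a neighborhood on which $\alpha\le C\beta$ (off $A$) for some constant $C$. The Levi form of $\varphi$ is $\Lev\varphi$. A sheaf on $U$ is {\it acyclic} if its cohomology on $U$ vanishes in all positive degrees.

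\subsection{Classical facts}
Our only existence theorem for $\dbar$ is H\"ormander's, in Demailly's form.

\begin{theorem}[{\cite{D82}; \cite[Theorem VIII.6.1]{D}}]
Let $Y$ be an $n$-dimensional complex manifold that admits a complete K\"ahler metric, and let $\omega$ be any K\"ahler form on $Y$. Let $E$ be a holomorphic vector bundle with a smooth Hermitian metric whose curvature is $\ge\omega\otimes\mathrm{Id}_E$ in the sense of Nakano. For $s\ge1$, every $\dbar$-closed $E$-valued $(n,s)$ form in $L^2$ is $\dbar$ of a form in $L^2$, the norms being taken with respect to $\omega$.
\end{theorem}

\noindent We also use four local facts, none of which depends on desingularization.

\smallskip
\noindent (a) {\it \L ojasiewicz's inequality} \cite[Chapter IV, Theorem 4.1]{M}. If $\varphi\ge0$ is real analytic near $x\in\C^\ell$ and its zeros lie in a closed set $Z\ni x$, then $\varphi\gtrsim\dist(\cdot,Z)^k$ near $x$ for some $k$.

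\smallskip
\noindent (b) {\it The mean value inequality.} If $Y$ is a closed $n$-dimensional complex submanifold of a ball $B(x,t)\subset\C^\ell$, $x\in Y$, and $h$ is holomorphic on $Y$, then $|h(x)|^2\le C_n\,t^{-2n}\int_Y|h|^2\,dV$ for the Euclidean metric. This holds for non-negative subharmonic functions on any minimal submanifold \cite[Chapter 1]{CM}.

\smallskip
\noindent (c) {\it Universal denominators} \cite[Chapter II, \S7]{D}. Each point of $X$ has a neighborhood $U$ and a function $\delta\in\cO(U)$ with nowhere dense zero set and the following property. If $V\subset U$ is open and $h\in\cO(\Reg V)$ is locally bounded on $V$, then $\delta h\in\cO(V)$.

\smallskip
\noindent (d) {\it The Noether property} \cite[Chapter 5, \S6]{GR}. An increasing sequence of coherent subsheaves of a coherent sheaf is stationary on compact sets. Hence any family of global sections of a coherent sheaf generates a coherent subsheaf.

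\subsection{Construction of the weight}
By a {\it chart} we mean an open set $U\subset X$, identified with a closed analytic subset of the unit ball $B\subset\C^\ell$, together with two finite tuples $F=(F_i)$ and $g=(g_j)$ in $\cO(B)$. We require that these generate the ideal sheaves of $U$ and of $A\cap U$, respectively, at every point of $B$, and that $|g|<1$. Ideal sheaves of analytic sets are coherent, so every point of $X$ lies in arbitrarily small charts. In a chart we use the Euclidean metric, and we set
$$
\Delta:=\sum_{|K|=\ell-n}|dF_K|^2,\qquad dF_K:=dF_{k_1}\wedge\cdots\wedge dF_{k_{\ell-n}}\in\Lambda^{\ell-n}(\C^\ell)^*,
$$
with $\Delta=1$ if $\ell=n$. Then $\Delta>0$ on $\Reg U$, and \eqref{eq:w} defines a smooth positive function $w$ on $U\setminus A$.

\medskip
\noindent The coefficients of the $dF_K$ are the minors of order $\ell-n$ of the Jacobian matrix of $F$, which is a presentation matrix of the sheaf of K\"ahler differentials of $U$. They therefore generate the $n$-th Fitting ideal of that sheaf. This is the {\it Jacobian ideal}, and it does not depend on the chart \cite[\S20.2]{E}. Two finite systems of generators of an ideal have locally comparable norms. Hence the weights $w,w'$ of two charts satisfy $w\lesssim w'\lesssim w$ on the overlap, and the $\cO_X$-modules $\cL^s$ and $\cF$ are well defined on all of $X$. A function that is smooth in local embeddings has locally bounded differential, so multiplication by it preserves $\cL^s$. Thus the sheaves $\cL^s$ are fine.

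\begin{lemma}
We have $d_A^{-N_0}\lesssim w$ on $X$. If $\Omega\Subset X$, there are positive integers $a,b$, independent of $N_0$, such that $w\lesssim d_A^{-(aN_0+b)}$ on $\Omega$.
\end{lemma}

\noindent{\it Proof:} Only the points of $A$ matter. The first inequality follows from $|g|\lesssim d_A$ and $\Delta\lesssim1$. In a chart, the zeros in $B$ of the real analytic functions $|g|^2$ and $\Delta+|F|^2$ lie in $A$. By (a), each point of $A$ has a neighborhood in $X$ on which $|g|\gtrsim d_A^{\,a}$ and $\Delta^m\gtrsim d_A^{\,b}$ for some positive integers $a,b$. Cover $A\cap\overline\Omega$ by finitely many such neighborhoods and take the largest exponents. \hfill$\square$

\subsection{A curvature estimate}
Let $U$ be a chart, $Y:=U\setminus A$, and $E:=\Lambda^{n-p}T_Y$ with the Euclidean metric. Contraction gives a holomorphic isometry $\Lambda^nT_Y^*\otimes E\cong\Lambda^pT^*_Y$. So $(p,s)$ forms on $Y$ are the same as $E$-valued $(n,s)$ forms. The device in the next proof, bounding the curvature of a subbundle by that of its determinant, goes back to Skoda \cite{Sk}; see also \cite[Chapter VII]{D}.

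\begin{lemma}
The metric $w\,|\cdot|^2$ on $E$ is Nakano semipositive.
\end{lemma}

\noindent{\it Proof:} Write $\theta$ for curvature, viewed as a Hermitian form. Contraction with $dz_1\wedge\dots\wedge dz_\ell$ maps $\det T_Y$ holomorphically and isometrically onto the determinant of the conormal bundle of $Y$. If $\nu$ is a local holomorphic frame of the latter, then $dF_K=c_K\nu$ with $c_K$ holomorphic, and $\log\Delta=\log|\nu|^2+\log\sum|c_K|^2$. The last term is plurisubharmonic, so
$$
-\theta_{\det T_Y}=\Lev\log|\nu|^2\le\Lev\log\Delta .
$$
Since $\det E$ is the $\binom{n-1}{p}$-th power of $\det T_Y$, this gives
\begin{equation}\label{eq:det}
-\theta_{\det E}\le\binom{n-1}{p}\Lev\log\Delta .
\end{equation}

\noindent Now $E$ is a subbundle of rank $r=\binom np$ of the trivial bundle with fiber $\Lambda^{n-p}\C^\ell$. Given $y\in Y$, choose a holomorphic frame $e_1,\dots,e_r$ of $E$ that is orthonormal to first order at $y$, and regard the $e_\lambda$ as vector-valued holomorphic functions. The curvature coefficients at $y$ are $-\partial_j\dbar_k\langle e_\lambda,e_\mu\rangle=-\langle\partial_je_\lambda,\partial_ke_\mu\rangle$. Thus, for tangent vectors $\xi,\xi_1,\dots,\xi_r$ at $y$,
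$$
\theta_E\Big(\sum_\lambda\xi_\lambda\otimes e_\lambda\Big)=-\Big|\sum_\lambda\partial_{\xi_\lambda}e_\lambda\Big|^2,
\qquad
\theta_{\det E}(\xi)=-\sum_\mu|\partial_\xi e_\mu|^2 .
$$
By the Cauchy--Schwarz inequality and \eqref{eq:det},
$$
-\theta_E\Big(\sum_\lambda\xi_\lambda\otimes e_\lambda\Big)\le r\sum_\lambda|\partial_{\xi_\lambda}e_\lambda|^2\le-r\sum_\lambda\theta_{\det E}(\xi_\lambda)\le m\sum_\lambda(\Lev\log\Delta)(\xi_\lambda).
$$
This says that $\Delta^{-m}|\cdot|^2$ is Nakano semipositive. The factor $|g|^{-N_0}$ preserves this property, because $\log|g|$ is plurisubharmonic. \hfill$\square$

\subsection{A criterion for coherence}
The proof of the next lemma combines three familiar arguments: the Koszul complex as used for Castelnuovo--Mumford regularity, Siu's deduction of Cartan's Theorem A from Theorem B \cite{Siu}, and Nadel's use of the Noether property for multiplier ideals \cite{N}.

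\begin{lemma}
Let $U$ be a chart. Every acyclic $\cO_U$-submodule $\mathcal{G}$ of $\cO_U^M$ is coherent.
\end{lemma}

\noindent{\it Proof:} Fix $x\in U$. Consider the Koszul complex $\mathcal{K}_j:=\mathcal{G}\otimes_\C\Lambda^j\C^\ell$, $0\le j\le\ell$, whose differential is contraction with $(z_1-x_1,\dots,z_\ell-x_\ell)$. Let $\mathcal{B}_j\subset\mathcal{Z}_j\subset\mathcal{K}_j$ be the sheaves of boundaries and cycles. Each $\mathcal{K}_j$ is acyclic by hypothesis. At any point other than $x$, some $z_i-x_i$ is a unit, so the complex is exact there. Hence $\mathcal{Z}_j/\mathcal{B}_j$ is supported in $\{x\}$, and it too is acyclic.

By the long exact cohomology sequences, if $\mathcal{B}_j$ is acyclic then so is $\mathcal{Z}_j$, and then so is $\mathcal{B}_{j-1}\cong\mathcal{K}_j/\mathcal{Z}_j$. Starting from $\mathcal{B}_\ell=0$, we find that $\mathcal{B}_0$ is acyclic. Therefore the map
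$$
\mathcal{G}(U)\to(\mathcal{G}/\mathcal{B}_0)(U)=\mathcal{G}_x/\mathfrak{m}_x\mathcal{G}_x
$$
is onto, where $\mathfrak{m}_x$ is the maximal ideal of $\cO_{U,x}$. The module $\mathcal{G}_x\subset\cO_{U,x}^M$ is finitely generated, so $\mathcal{G}(U)$ generates it by Nakayama's lemma. As $x$ was arbitrary, $\mathcal{G}$ is coherent by (d). \hfill$\square$

\section{Proof of Theorem 1.1}

\noindent Parts A and B establish Theorem 1.2, and Part C deduces Theorem 1.1.

\medskip
\noindent{\bf Part A: Solving $\dbar$ in a chart.} Let $U$ be a chart and $Y=U\setminus A$. We show that for $s\ge1$, every $\dbar$-closed $f\in\cL^s(U)$ lies in $\dbar\cL^{s-1}(U)$.

Put $\omega:=i\partial\dbar|z|^2$, $\rho_1:=-\log(1-|z|^2)$ and $\rho_2:=-\log(-\log|g|)$. Each $\rho_k$ has the form $-\log(-v)$ with $v$ negative and plurisubharmonic, so $i\partial\dbar\rho_k\ge i\partial\rho_k\wedge\dbar\rho_k$ on $Y$. The proper map $(\rho_1,\rho_2):Y\to\mathbb{R}^2$ thus has bounded differential for the K\"ahler metric $\omega+i\partial\dbar(\rho_1+\rho_2)$. That metric is therefore complete.

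The sublevel sets of $\rho_1$ in $U$ are compact, so there is a smooth convex increasing function $\chi$ with
$$
\int_Y|f|^2\,w\,e^{-\psi}\,dV<\infty,\qquad\psi:=|z|^2+\chi(\rho_1).
$$
By Lemma 2.3, the metric $we^{-\psi}|\cdot|^2$ on $E$ has curvature $\ge\omega\otimes\mathrm{Id}_E$. Theorem 2.1 yields a $(p,s-1)$ form $u$ with $\dbar u=f$ on $Y$ and $\int_Y|u|^2we^{-\psi}\,dV<\infty$. As $\psi$ is continuous on $U$, we have $u\in\cL^{s-1}(U)$.

Charts form a basis of the topology of $X$, so $\cL^\bullet$ is a fine resolution of $\cF$. Consequently, for every open $W\subset X$ and every $s\ge1$,
\begin{equation}\label{eq:dR}
H^s(W,\cF)\cong\frac{\{f\in\cL^s(W):\ \dbar f=0\}}{\dbar\cL^{s-1}(W)} .
\end{equation}
In particular, $\cF$ is acyclic on every chart.

\medskip
\noindent{\bf Part B: Coherence of $\cF$.} Let $U$ be a chart small enough to carry a universal denominator $\delta$. By Part A and Lemma 2.4, it suffices to embed $\cF|_U$ in some $\cO_U^M$.

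Let $V\subset U$ be open and $\sigma\in\cF(V)$, so that $\sigma$ is a holomorphic $p$-form on $V\setminus A$. Lift $\sigma$ locally to a holomorphic function with values in $\Lambda^p(\C^\ell)^*$. The product $\sigma\wedge dF_K$ does not depend on the lift, since $dF_K$ lies in the top exterior power of the conormal bundle, and its norm is $|\sigma|\,|dF_K|$. The coefficients of all the forms $g_j^n\,\sigma\wedge dF_K$ make up a holomorphic map $h_\sigma:V\setminus A\to\C^M$. It depends $\cO$-linearly on $\sigma$, and
\begin{equation}\label{eq:h}
|h_\sigma|^2=|\sigma|^2\,\Delta\sum_j|g_j|^{2n}.
\end{equation}

We claim that $h_\sigma$ is bounded near each $x_0\in A\cap V$. Since $w\gtrsim1$, there is a neighborhood $V'$ of $x_0$ with $\int_{V'\setminus A}|\sigma|^2dV<\infty$. Let $x\in V\setminus A$ be close to $x_0$, and put $t:=\dist(x,A\cap U)$. Then $U\cap B(x,t)$ is a closed submanifold of $B(x,t)$ contained in $V'\setminus A$, and $|g|\le Ct$ on it. By (b) and \eqref{eq:h},
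$$
|h_\sigma(x)|^2\le C_n\,t^{-2n}\int_{U\cap B(x,t)}|h_\sigma|^2\,dV\le C'\int_{V'\setminus A}|\sigma|^2\,dV,
$$
with constants independent of $x$. This proves the claim.

By Riemann's extension theorem $h_\sigma$ extends to $\Reg V$, and by (c) we get $\delta h_\sigma\in\cO(V)^M$. The homomorphism $\cF|_U\to\cO_U^M$, $\sigma\mapsto\delta h_\sigma$, is injective by \eqref{eq:h}, because the zero set of $\delta$ is nowhere dense. Theorem 1.2 is proved.

\medskip
\noindent{\bf Part C: Conclusion.} Given $N_0$, take $a,b$ from Lemma 2.2 and put $N:=aN_0+b>N_0$. Let $f\in\mathcal{H}^{q,\mathrm{loc}}_N(\Omega)$ be $\dbar$-closed. Then $f\in\cL^q(\Omega)$, since $w\lesssim d_A^{-N}$ on $\Omega$. The sheaf $\cF$ is coherent on all of $X$, so $H^q(\Omega,\cF)=0$ by hypothesis. By \eqref{eq:dR}, $f=\dbar u$ for some $u\in\cL^{q-1}(\Omega)$. Since $d_A^{-N_0}\lesssim w$, we have $u\in\mathcal{H}^{q-1,\mathrm{loc}}_{N_0}(\Omega)$. \hfill$\square$

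\medskip
\noindent{\bf Remark:} The hypothesis on $\Omega$ was used only for the sheaf $\cF$, and the same $N$ works on every open $W\subset\Omega$ with $H^q(W,\cF)=0$. This recovers the uniformity of exponents noted at the end of section 3 of \cite{OV}. The results of \cite{OV} on compactly supported forms and on Hartogs extension are deduced there from Theorem 1.1, and those deductions apply unchanged.

\end{document}
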